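\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}[thm]
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\GH}{\mathrm{GH}}

\begin{document}
\title{Large deviations of the error term for $k$-free numbers and small values of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_k(x)$ be the error term in the count of $k$-free numbers. Assuming the Riemann Hypothesis, linear independence of the zeros and the Gonek--Hejhal conjecture, we show that the limiting distribution of $x^{-1/2k}M_k(x)$ has tail
$\exp\big(-V^{2k/(k-1)}(\log V)^{-1/(k^2-1)+o(1)}\big)$.
Thus Meng's large deviation conjecture is false, for every $k\ge2$, under the hypotheses from which it was derived. Conversely, these tails imply the Gonek--Hejhal exponents at the points $k/(k+1)$. Under a quantitative form of linear independence we determine the order of $M_k(x)$ outside a thin set, up to a factor $(\log\log\log x)^{o(1)}$. Our omega results, which include the one predicted by Gonek for the Mertens function, need no hypothesis on $\zeta'(\rho)$.
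\end{abstract}

\section{Introduction and Results}

Fix an integer $k\ge2$, write $\mu_k$ for the indicator of the $k$-free integers, and put
$$M_k(x)=\sum_{n\le x}\mu_k(n)-\frac{x}{\zeta(k)}.$$
We have $M_k(x)=\Omega(x^{1/2k})$ by Evelyn and Linfoot \cite{EL}, with explicit constants in \cite{MOT}. The Riemann Hypothesis (RH) gives $M_k(x)\ll x^{1/(k+1)+\epsilon}$ \cite{MV2}, and Liu \cite{Liu} lowered the exponent to $\frac{11}{35}+\epsilon$ when $k=2$. The true exponent is believed to be $\frac1{2k}$. This paper concerns the factor that should accompany $x^{1/2k}$.

Under RH, a pair of simple zeros $\rho=\frac12+i\gamma$ and $\bar\rho$ contributes to $x^{-1/2k}M_k(x)$ a wave of amplitude
$$r_\gamma=\frac{2|\zeta(\rho/k)|}{|\rho\zeta'(\rho)|}.$$
So the problem is tied to the moments $J_{-l}(T)=\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2l}$. The conjecture of Gonek \cite{Go1} and Hejhal \cite{He}, in the range suggested by Hughes, Keating and O'Connell \cite{HKO}, is
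\begin{equation}\label{GHconj}
J_{-l}(T)\asymp T(\log T)^{(l-1)^2}\qquad (l<\tfrac32).
\end{equation}
For $l>0$ the lower bound is known under RH and the simplicity of the zeros, by Heap, Li and Zhao \cite{HLZ} and Gao and Zhao \cite{GZ}. We write $\GH(l)$ for the following weak form of the upper bound:
$$J_{-l}(T)\ll_\epsilon T(\log T)^{(l-1)^2+\epsilon}\qquad\text{for all }\epsilon>0.$$

Building on Ng's work \cite{Ng1} on $M(x)=\sum_{n\le x}\mu(n)$, Meng \cite{Me} proved under RH that
\begin{equation}\label{J1}
J_{-1}(T)\ll_\epsilon T^{1+\epsilon}\qquad\text{for all }\epsilon>0
\end{equation}
holds if and only if
\begin{equation}\label{MS}
\int_1^X\frac{M_k(x)^2}{x^{1+1/k}}\,dx\ll_k\log X
\end{equation}
for every $k\ge2$. He showed that $e^{-y/2k}M_k(e^y)$ then has a limiting distribution $\nu_k$. Let LI be the assertion that the positive ordinates, listed with multiplicity, are linearly independent over $\mathbb Q$. On the basis of RH, LI and \eqref{GHconj}, Meng conjectured that
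\begin{equation}\label{MengLD}
-\log\nu_k([V,\infty))\asymp \frac{V^{\frac{2k}{k-1}}}{(\log V)^{\frac1{2(k-1)}}},
\end{equation}
and he proved the corresponding upper bound for the tail with a loss of $o(1)$ in the exponent of $\log V$. From \eqref{MengLD} he predicted the maximal order
\begin{equation}\label{Mengorder}
x^{\frac1{2k}}(\log_2x)^{\frac{k-1}{2k}}(\log_3x)^{\frac1{4k}}
\end{equation}
for $M_k(x)$, where $\log_j$ is the $j$-fold iterated logarithm. His lower bound for the tail was $\exp(-V^{2k/(k-1)+\epsilon})$. Bueno \cite{Bu} has recently proposed similar conjectures for character sums over $k$-free numbers.

Our main result identifies the power of $\log V$.

\begin{thm}\label{thm-tail}
Assume RH, LI and \eqref{J1}, and let $k\ge2$. There is a constant $C=C(k)$ such that, for large $V$,
\begin{equation}\label{lower}
\nu_k([V,\infty))\ge\exp\Bigg(-C\frac{V^{\frac{2k}{k-1}}}{(\log V)^{\frac1{k^2-1}}}\Bigg).
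\end{equation}
If also $\GH(l)$ holds for $l=\frac{k}{k+1}$ and for one larger value of $l$, then
\begin{equation}\label{tail}
\nu_k([V,\infty))=\exp\Bigg(-\frac{V^{\frac{2k}{k-1}}}{(\log V)^{\frac1{k^2-1}+o(1)}}\Bigg).
\end{equation}
\end{thm}

Since $k^2-1>2(k-1)$, we obtain the following.

\begin{coro}
Assume RH, LI and \eqref{GHconj}. Then the conjecture \eqref{MengLD} is false for every $k\ge2$.
\end{coro}

\noindent\textbf{Remark 1.} The exponent in \eqref{MengLD} comes from the moments $J_{-1/2}$ and $J_{-1}$, on the supposition that rearranging the $r_\gamma$ in decreasing order makes no difference. In fact it does. Heuristically, the largest $r_\gamma$ come from the zeros with $|\zeta'(\rho)|$ near $(\log\gamma)^{1/(k+1)}$, and these dominate neither moment. A similar selection of frequencies by size occurs in Soundararajan's work on the divisor problem \cite{So1}.

\medskip
The hypothesis $\GH(\frac k{k+1})$ cannot be avoided. The next result refines Meng's equivalence from powers of $T$ to powers of $\log T$.

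\begin{thm}\label{thm-equiv}
Assume RH and LI. Then $\GH(\frac k{k+1})$ holds for every $k\ge2$ if and only if \eqref{MS} and \eqref{tail} hold for every $k\ge2$.
\end{thm}

Throughout the paper we write
$$\alpha=\frac{2k}{k+1},\qquad\beta=\frac{2k}{k-1},\qquad\kappa=\Big(1-\frac\alpha2\Big)^2=\frac1{(k+1)^2},$$
so that $\frac1\alpha+\frac1\beta=1$, $\kappa(\beta-1)=\frac1{k^2-1}$ and $\frac\kappa\alpha=\frac1{2k(k+1)}$. The functional equation gives
\begin{equation}\label{rw}
r_\gamma\sim b\,\gamma^{-1/\alpha}w_\gamma,\qquad\text{where}\quad w_\gamma=\frac{|\zeta(1-\rho/k)|}{|\zeta'(\rho)|},\quad b=2(2\pi k)^{-1/\beta}.
\end{equation}
Put $W_s(T)=\sum_{0<\gamma\le T}w_\gamma^s$. The heuristics of \cite{HKO} and \cite{BGM} lead us to expect that, uniformly on compact subsets of the strip $1<\Re s<2$,
\begin{equation}\label{RMT}
W_s(T)=(D(s)+o(1))\,T(\log T)^{(1-s/2)^2},
\end{equation}
where, with $G$ the Barnes function,
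$$D(s)=\frac{G(2-\frac s2)^2}{2\pi G(3-s)}\prod_p\Big(1-\frac1p\Big)^{s^2/4}\int_0^1\bigg|\frac{1-p^{-1/2}e^{2\pi ik\theta}}{1-p^{-1+1/2k}e^{2\pi i\theta}}\bigg|^sd\theta.$$
For $k=s=2$ the product equals $\zeta(\frac32)\prod_p(1-3p^{-2}+2p^{-3})$, the arithmetic factor in Hall's variance of squarefree numbers in short intervals \cite{Ha}. The hypothesis \eqref{RMT} gives an asymptotic formula.

\begin{thm}\label{thm-const}
Assume RH, LI, \eqref{J1} and \eqref{RMT}. Let $\mathcal I=\int_0^\infty t^{-\alpha}I_0'(t)/I_0(t)\,dt$, where $I_0$ is the modified Bessel function. Then
$$-\log\nu_k([V,\infty))\sim\frac{\big(\alpha\beta^\kappa b^\alpha D(\alpha)\mathcal I\big)^{1-\beta}}{\beta}\cdot\frac{V^{\frac{2k}{k-1}}}{(\log V)^{\frac1{k^2-1}}}.$$
\end{thm}

Solving $\nu_k([V,\infty))=1/\log x$, in the manner of \cite{Ng1} and \cite{Me}, suggests the following replacement for \eqref{Mengorder}.

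\medskip
\noindent\textbf{Conjecture.} For every $k\ge2$,
$$\overline{\underline{\lim}}_{x\to\infty}\frac{M_k(x)}{x^{\frac1{2k}}(\log_2x)^{\frac{k-1}{2k}}(\log_3x)^{\frac1{2k(k+1)}}}=\pm\, b\,\beta^{1/\beta}\big(\alpha D(\alpha)\mathcal I\big)^{1/\alpha}.$$

For squarefree numbers the exponent of $\log_3x$ is thus $\frac1{12}$ instead of $\frac18$. To prove statements about $M_k(x)$ itself we need a quantitative version of LI. List the positive ordinates with multiplicity as $\gamma_1\le\gamma_2\le\cdots$. We consider the hypothesis that, for some $A\ge1$ and all integer vectors $(\ell_j)$,
\begin{equation}\label{QLI}
\Big|\sum_{j\le N}\ell_j\gamma_j\Big|\ge\Big(\frac{2N}m\Big)^{-Am}\qquad\text{whenever}\quad 0<\sum_{j\le N}|\ell_j|\le m\le N.
\end{equation}
There are at most $(2N/m)^{4m}$ such vectors, so this is what the counting heuristic behind Lamzouri's Effective LI conjecture \cite{La} predicts. It implies RH and LI, since zeros off the critical line come in pairs with equal ordinates.

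\begin{thm}\label{thm-order}
Assume \eqref{QLI}, and let $k\ge2$. Then
\begin{equation}\label{omega}
M_k(x)=\Omega_\pm\bigg(x^{\frac1{2k}}\Big(\frac{\log_2x}{\log_4x}\Big)^{\frac{k-1}{2k}}(\log_3x)^{\frac1{2k(k+1)}}\bigg).
\end{equation}
Suppose also that $\GH(l)$ holds for $l=\frac k{k+1}$ and for some $l>1$. Then for each $\epsilon>0$ there is a $\delta>0$ such that
\begin{equation}\label{thin}
|M_k(x)|\le x^{\frac1{2k}}(\log_2x)^{\frac{k-1}{2k}}(\log_3x)^{\frac1{2k(k+1)}+\epsilon}
\end{equation}
for all $x\in[1,X]$ outside a set of logarithmic measure $O((\log X)^{1-\delta})$.
\end{thm}

A weaker hypothesis suffices for less precise omega results.

\begin{thm}\label{thm-ELI}
Suppose that, for every $\epsilon>0$, we have $|\sum_{0<\gamma\le T}\ell_\gamma\gamma|\gg_\epsilon\exp(-T^{1+\epsilon})$ whenever the $\ell_\gamma\in\{0,\pm1,\pm2\}$ are not all zero. Then, for all $k\ge2$ and $\epsilon>0$,
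$$M_k(x)=\Omega_\pm\Big(x^{\frac1{2k}}(\log_2x)^{\frac{k-1}{2k}-\epsilon}\Big)\qquad\text{and}\qquad M(x)=\Omega_\pm\Big(x^{\frac12}(\log_3x)^{\frac54}\Big).$$
\end{thm}

\noindent\textbf{Remark 2.} The second estimate has the order conjectured by Gonek (see \cite{Ng1}). Lamzouri \cite{La} and Ng \cite{Ng2} obtained it by allowing coefficients as large as $N(T)$, the number of zeros up to height $T$, and by assuming upper bounds for both $J_{-1/2}$ and $J_{-1}$. Their general theorems require $\sum_{\gamma\le T}r_\gamma$ to grow like a power of $\log T$, so they do not cover $M_k(x)$.

\medskip
\noindent\textbf{Remark 3.} We cannot remove the exceptional set from \eqref{thin}. Even $M_k(x)\ll x^{1/2k+\epsilon}$ remains open under all of our hypotheses. So our results refute the derivation of \eqref{Mengorder}, but do not formally disprove that prediction.

\medskip
The lower bounds for $\nu_k$ and $M_k$ all come from the next theorem, in which RH is the only assumption. Zeros are counted with multiplicity, and $r_\gamma=\infty$ at a multiple zero.

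\begin{thm}\label{thm-count}
Assume RH. For $k\ge2$ and large $u$,
$$\#\big\{0<\gamma\le u^\alpha(\log u)^4:\ r_\gamma\ge1/u\big\}\gg_k u^\alpha(\log u)^\kappa.$$
\end{thm}

A lower bound for a moment does not give this, as the moment might be carried by very few zeros. We instead prescribe the value of the Euler product on each of about $\log\log u$ blocks of primes, and count zeros up to a height that depends on the prescribed values. Blocks of primes were used for moments by Harper \cite{Har}. The detection of prescribed values by polynomials follows an idea of Arguin, Bourgade and Radziwi\l\l\ \cite{ABR}; see also Arguin and Bailey \cite{AB} for large values of $\zeta(\frac12+it)$.

\section{Main Lemmas and Proofs}

We assume RH from now on. The letter $p$ denotes a prime, ordinates $\gamma$ are positive unless we say otherwise, and implied constants may depend on $k$. Put $\sigma=1-\frac1{2k}\ge\frac34$. Given $X$, let
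$$v(n)=n^{-1/\log X}\max\Big(0,1-\frac{\log n}{\log X}\Big).$$

\begin{lem}\label{lem-point}
Let $\gamma$ be large. If $3\le X\le\gamma$, then
\begin{equation}\label{point1}
\log|\zeta'(\rho)|\le\log\log X+\Re\sum_{2\le n\le X}\frac{\Lambda(n)v(n)}{n^{\rho}\log n}+O\Big(\frac{\log\gamma}{\log X}\Big).
\end{equation}
If $(\log\gamma)^8\le y\le\sqrt\gamma$, then
\begin{equation}\label{point2}
\log|\zeta(1-\rho/k)|=\Re\sum_{p\le y}p^{-\sigma+i\gamma/k}+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let $h=1/\log X$. Hadamard's product gives
$$|\xi(s+h)/\xi(s)|=\prod_{\rho'}\frac{|s+h-\rho'|}{|s-\rho'|},$$
where $\rho'$ runs over all nontrivial zeros. On the critical line every factor is at least $1$. Keeping only the factor at $\rho$ and letting $s\to\rho$, we get $h|\xi'(\rho)|\le|\xi(\rho+h)|$. By Stirling's formula,
$$|\zeta'(\rho)|\ll h^{-1}\gamma^{h/2}|\zeta(\rho+h)|.$$
Let $\Sigma$ be the sum over $n$ in \eqref{point1}. Soundararajan \cite[\S2]{So2} shows that
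$$\log|\zeta(\rho+h)|=\Re\bigg(\Sigma-h\frac{\zeta'}{\zeta}(\rho+h)+h\sum_{\rho'}\int_h^\infty\frac{X^{\rho'-\rho-t}}{(\rho'-\rho-t)^2}\,dt\bigg)+O(1).$$
Put $F=\sum_{\rho'}h|\rho+h-\rho'|^{-2}\ge0$. The second term has real part $\frac h2\log\gamma-hF+O(1)$, and the third has modulus at most $hF/e$. This proves \eqref{point1}.

By \cite[Lemma 1]{GS}, for $|t|\ge y+3$ and large $y$,
$$\log\zeta(\sigma+it)=\sum_{2\le n\le y}\frac{\Lambda(n)}{n^{\sigma+it}\log n}+O\big(y^{\frac12-\sigma}(\log y)^2\log|t|\big).$$
Taking $t=-\gamma/k$ gives \eqref{point2}.
\end{proof}

Let $(z_p)$ be independent random variables, uniform on the unit circle, and extend $z$ multiplicatively to the positive rationals. A \emph{polynomial of length $H$} is a linear combination $F$ of the $z(m/n)$ with $m,n\le H$. We write $F[\gamma]$ for its value at the point $z_p=p^{i\gamma/k}$.

\begin{lem}\label{lem-landau}
Let $F$ be a polynomial of length $H\le T$ that involves only primes $p\le X$, and put
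$$\Delta=\Re\sum_{p\le X}\sum_{h\ge1}\frac{\log p}{p^{h/2}}z_p^{kh}.$$
Then, for $T\ge2$,
$$\sum_{\gamma\le T}F[\gamma]=N(T)\,\E F-\frac T\pi\,\E(F\Delta)+O\big(H^4\log T\cdot\E|F|\big).$$
\end{lem}

\begin{proof}
Gonek's form of Landau's formula \cite{Go2} states that, for $x,T>1$,
\begin{align*}
\sum_{\gamma\le T}x^\rho=-\frac T{2\pi}\Lambda(x)&+O\big(x\log(2xT)\log\log3x\big)\\
&+O\Big(\log x\,\min\Big(T,\frac x{\langle x\rangle}\Big)\Big)+O\Big(\log2T\,\min\Big(T,\frac1{\log x}\Big)\Big).
\end{align*}
Here $\langle x\rangle$ is the distance from $x$ to the nearest prime power other than $x$, and $\Lambda(x)=0$ off the integers. Take $x=(m/n)^{1/k}$ with $n<m\le H$. For a positive integer $j\ne x$ with $j\le2x$ we have
$$|x-j|\ge\frac{|x^k-j^k|}{k(2x)^{k-1}}\gg\frac1{nx^k}\ge\frac1H.$$
Hence the error terms are $O(H^2\log T)$. Divide by $x^{1/2}$, and take conjugates to cover $m<n$. The lemma follows, since $F$ has at most $H^2$ coefficients, each of modulus at most $\E|F|$.
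\end{proof}

\begin{lem}\label{lem-sandwich}
Let $W$ be a real random variable with $\E e^{tW}\le e^{Ct^2}$ for all real $t$. Let $g(t)=\max(0,1-|t-x|/\delta)$, where $x\in\mathbb R$ and $0<\delta\le1$. For each even $K\ge2$ there are real polynomials $Q^\pm$ of degree at most $K$ such that $Q^-\le g\le Q^+$ on $\mathbb R$ and
$$\|Q^+(W)-Q^-(W)\|_2\ll_C\delta^{-1}K^{-1/2}.$$
\end{lem}

\begin{proof}
We have $g(t)=\int e^{i\tau(t-x)}\,dm(\tau)$, where $m$ is the probability measure with density $(1-\cos\delta\tau)/(\pi\delta\tau^2)$. For $B>0$ put
$$Q(t)=\Re\int_{-B}^Be^{-i\tau x}\sum_{h<K}\frac{(i\tau t)^h}{h!}\,dm(\tau),\qquad E(t)=\frac2{\delta B}+\frac{(Bt)^K}{K!}.$$
Then $|g-Q|\le E$ on $\mathbb R$, and we take $Q^\pm=Q\pm E$. The hypothesis gives $\|W^K\|_2\le(C_1\sqrt K)^K$ with $C_1=C_1(C)$. Choosing $B=\sqrt K/(2eC_1)$ yields $\|E(W)\|_2\le2/(\delta B)+2^{-K}$.
\end{proof}

We now set up the blocks. Let $j_0$ be a sufficiently large integer depending only on $k$, and let $L$ be large in terms of $j_0$. Put $X=\exp(e^{-j_0}L)$ and $j_1=\lfloor\log L\rfloor+1$. The sets
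$$\mathcal P_j=\{p:\ e^{-j-1}L<\log p\le e^{-j}L\}\qquad(j_0\le j\le j_1)$$
partition the primes up to $X$, and $\sum_{p\in\mathcal P_j}1/p\ll1$. Define
$$P_j=-\Re\sum_{p\in\mathcal P_j}\Big(\frac{v(p)z_p^k}{\sqrt p}+\frac{v(p^2)z_p^{2k}}{2p}\Big),\qquad P=\sum_jP_j,\qquad U=\Re\sum_{p\le L^{12}}\frac{z_p}{p^\sigma}.$$
The $P_j$ are independent. The term of $P_j$ belonging to $p$ has mean zero and modulus at most $2/\sqrt p$. So Hoeffding's lemma gives
\begin{equation}\label{subg}
\E e^{tP_j}\le e^{Ct^2}\qquad(t\in\mathbb R)
\end{equation}
with an absolute constant $C$. For $x\in j^{-2}\mathbb Z$ let
$$g_{j,x}(t)=\max(0,1-j^2|t-x|),\qquad q_j(x)=\E\,g_{j,x}(P_j).$$
Note that $\sum_xg_{j,x}=1$. We call $x$ \emph{good} for $j$ if $q_j(x)\ge e^{-j/10}$, and we call a vector $\mathbf x=(x_j)_{j_0\le j\le j_1}$ good if all its entries are. Put
$$\Phi_{\mathbf x}=\prod_jg_{j,x_j}(P_j),\qquad q(\mathbf x)=\prod_jq_j(x_j).$$
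We use the notation $[\gamma]$ for these functions of $z$ as well.

\begin{lem}\label{lem-box}
If $\mathbf x$ is good and $T\ge e^{L/2}$, then
$$\sum_{\substack{\gamma\le T\\|U[\gamma]|\le3}}\Phi_{\mathbf x}[\gamma]\ge\frac14N(T)\,q(\mathbf x).$$
\end{lem}

For the upper bounds, suppose that the zeros are simple, and let
$$R(u)=\#\{\gamma:\ r_\gamma\ge1/u\}.$$
We say that a positive sequence $(a_\gamma)$ is \emph{tame at $s$} if $\sum_{\gamma\le T}a_\gamma^s\ll T(\log T)^{O(1)}$. We call it \emph{regular} if it is tame at some $s>\alpha$ and $\sum_{\gamma\le T}a_\gamma^\alpha\ll_\epsilon T(\log T)^{\kappa+\epsilon}$ for all $\epsilon>0$.

\begin{lem}\label{lem-reg}
\textup{(i)} If one of the sequences $(w_\gamma)$ and $(|\zeta'(\rho)|^{-1})$ is tame at $t$, then both are tame at every $s\in(0,t)$. If one of them is regular, so is the other.

\textup{(ii)} If $(w_\gamma)$ is tame at some $s>\alpha$, then for large $B$ the ordinates outside $[u^\alpha/\log u,\ u^\alpha(\log u)^B]$ contribute $O(u^\alpha)$ to $R(u)$.

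\textup{(iii)} If $(w_\gamma)$ is regular, then for all $\epsilon>0$ and large $u$,
\begin{equation}\label{minsum}
R(u)\le\sum_\gamma\min(ur_\gamma,u^2r_\gamma^2)\ll_\epsilon u^\alpha(\log u)^{\kappa+\epsilon}.
\end{equation}
\end{lem}

\subsection{Proof of Lemma \ref{lem-box}}

In this proof the implied constants do not depend on $j_0$. Write $g_j=g_{j,x_j}(P_j)$ and $q_j=q_j(x_j)$. Apply Lemma \ref{lem-sandwich} with $W=P_j$, $\delta=j^{-2}$ and $K=K_j=2\lceil e^{j/2}\rceil$. As $j_0$ is large, we obtain polynomials $Q_j^-\le g_j\le Q_j^+$ in $P_j$ with $\|Q_j^+-Q_j^-\|_2\le e^{-j/5}$. Since $x_j$ is good,
\begin{equation}\label{Qplus}
q_j\le\E Q_j^+\le(1+e^{-j/10})q_j,\qquad\|Q_j^+\|_2\le2.
\end{equation}
Because $0\le g_j\le Q_j^+$, telescoping gives the inequality used in the Brun--Hooley sieve \cite{FH}:
\begin{equation}\label{BH}
\prod_jQ_j^+\ \ge\ \Phi_{\mathbf x}\ \ge\ \prod_jQ_j^+-\sum_i(Q_i^+-Q_i^-)\prod_{j\ne i}Q_j^+.
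\end{equation}

Let $F=\prod_jF_j$, where each $F_j$ is either $Q_j^+$ or $Q_j^+-Q_j^-$. Put $m_j=\E Q_j^+$ in the first case and $m_j=e^{-j/10}q_j$ in the second. In both cases
$$F_j\ge0,\qquad\E F_j\le m_j,\qquad\|F_j\|_2\le2e^{j/10}m_j.$$
Let $\Delta_j$ be the part of $\Delta$ coming from $\mathcal P_j$, so that $\|\Delta_j\|_2\ll e^{-j}L$. By independence and the Cauchy--Schwarz inequality,
\begin{equation}\label{FD}
\E(F|\Delta|)\le\sum_i\|\Delta_i\|_2\|F_i\|_2\prod_{j\ne i}\E F_j\ll e^{-j_0/2}L\prod_jm_j.
\end{equation}
Both $F$ and $U^2F$ are polynomials of length
$$L^{24}\exp\Big(2kL\sum_jK_je^{-j}\Big)\le e^{L/20}\le T^{1/10}.$$
Also $N(T)\gg TL$. Therefore Lemma \ref{lem-landau} gives
$$\frac1{N(T)}\sum_{\gamma\le T}F[\gamma]=\E F+O\Big(e^{-j_0/2}\prod_jm_j\Big).$$
We apply this to each product on the right of \eqref{BH}. For the product indexed by $i$ we have $\prod_jm_j\ll e^{-i/10}q(\mathbf x)$. So, by \eqref{Qplus},
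\begin{equation}\label{mass}
\sum_{\gamma\le T}\Phi_{\mathbf x}[\gamma]\ge\big(1-O(e^{-j_0/10})\big)N(T)q(\mathbf x)\ge\frac12N(T)q(\mathbf x).
\end{equation}

It remains to control $U$. Condition on all the values $z_p^k$. The $z_p$ are then independent, and each is uniform on the $k$-th roots of $z_p^k$. They have mean zero because $k\ge2$. Hence the conditional expectation of $U^2$ is at most $\sum_pp^{-3/2}<1$. Now $F=\prod_jQ_j^+$ and $\Delta$ depend only on the $z_p^k$, so
$$\E(U^2F)\le\E F,\qquad|\E(U^2F\Delta)|\le\E(F|\Delta|).$$
Lemma \ref{lem-landau} and \eqref{Qplus}--\eqref{FD} now give $\sum_{\gamma\le T}U[\gamma]^2\Phi_{\mathbf x}[\gamma]\le2N(T)q(\mathbf x)$. Thus the zeros with $|U[\gamma]|>3$ contribute at most $\frac29N(T)q(\mathbf x)$ to the sum in \eqref{mass}, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem-reg}}

(i) By Theorem 5 of \cite{Me}, $\sum_{\gamma\le T}|\zeta(1-\rho/k)|^{2m}\ll_mT\log T$ for every integer $m$, positive or negative. The same bound follows for every real $m$. If each of $a,a'$ is one of the two sequences and $0<s<t$, H\"older's inequality therefore gives
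$$\sum_{\gamma\le T}(a'_\gamma)^s\ll_{s,t}\Big(\sum_{\gamma\le T}a_\gamma^t\Big)^{s/t}(T\log T)^{1-s/t}.$$
This proves the first claim. Suppose that $a$ is regular, and let $t=\alpha+\theta$ with $\theta>0$ small. Interpolating between $\alpha$ and the larger exponent gives $\sum_{\gamma\le T}a_\gamma^t\ll_\theta T(\log T)^{\kappa+O(\theta)}$. Taking $s=\alpha$ above, with $\theta$ arbitrarily small, shows that $a'$ is regular.

(ii) By \eqref{rw}, for fixed $s>0$,
\begin{equation}\label{markov}
\#\{T<\gamma\le2T:\ r_\gamma\ge1/u\}\ll u^sT^{-s/\alpha}W_s(2T).
\end{equation}
Use the tame exponent $s>\alpha$ and sum over dyadic $T\ge u^\alpha(\log u)^B$. The total is $\ll u^\alpha(\log u)^{O(1)-B(s/\alpha-1)}\ll u^\alpha$. Also $N(u^\alpha/\log u)\ll u^\alpha$.

(iii) The interval in (ii) is covered by $O(\log\log u)$ dyadic ranges. Using \eqref{markov} with $s=\alpha$ on each of them, we get $R(u)\ll u^\alpha(\log(u+2))^{\kappa+\epsilon}$. This holds for all $u>0$, since $R$ vanishes near $0$. The sum in \eqref{minsum} is $\ll\sum_{j\in\mathbb Z}\min(2^{-j},4^{-j})R(2^ju)$, and the claim follows because $1<\alpha<2$. \qed

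\section{Proof of Theorem \ref{thm-count}}

Take $L=\alpha\log u$, and write $S(\mathbf x)=\sum_jx_j$. We first estimate the sum of $e^{\alpha S(\mathbf x)}q(\mathbf x)$ over good vectors. For fixed $t$,
$$\E e^{tP}=\prod_{p\le X}\Big(1+\frac{t^2v(p)^2}{4p}+O_t(p^{-3/2})\Big)\asymp_tL^{t^2/4},$$
since $v(p)=1+O(\log p/\log X)$ and $\log X\asymp L$. The functions $\Phi_{\mathbf x}$ sum to $1$ over all $\mathbf x$, and $|P-S(\mathbf x)|\le1$ wherever $\Phi_{\mathbf x}\ne0$. Hence
\begin{equation}\label{allx}
\sum_{\mathbf x}e^{tS(\mathbf x)}q(\mathbf x)\ll_tL^{t^2/4}.
\end{equation}

By \eqref{subg} we have $q_j(x)\ll e^{-c_0x^2}$ for an absolute $c_0>0$. So a good $x$ satisfies $|x|\ll\sqrt j$, and
$$\sum_{x\text{ not good}}e^{\alpha x}q_j(x)\le e^{-j/20}\sum_xe^{\alpha x}q_j(x)^{1/2}\ll j^2e^{-j/20}.$$
The sum of $e^{\alpha x}q_j(x)$ over all $x$ is at least $e^{-2/j^2}\E e^{\alpha P_j}$, and $\E e^{\alpha P_j}\ge1$. As $j_0$ is large, the good $x$ contribute at least $(1-3j^{-2})\E e^{\alpha P_j}$. Multiplying over $j$, we get
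$$\sum_{\mathbf x\text{ good}}e^{\alpha S(\mathbf x)}q(\mathbf x)\gg L^{\alpha^2/4}.$$
By \eqref{allx} with $t=\alpha+1<3$, the vectors with $S(\mathbf x)>3\log L$ contribute $O(L^{-3/4})$ to this sum. So the set $\mathcal X$ of good vectors with $S(\mathbf x)\le3\log L$ satisfies
\begin{equation}\label{goodx}
\sum_{\mathbf x\in\mathcal X}e^{\alpha S(\mathbf x)}q(\mathbf x)\gg L^{\alpha^2/4}.
\end{equation}

To each $\mathbf x\in\mathcal X$ we attach the height
$$T_{\mathbf x}=\big(c\,u\,e^{S(\mathbf x)}/L\big)^\alpha,$$
where $c>0$ is a small constant. Since $S(\mathbf x)\ll(\log L)^{3/2}$, we have $\log T_{\mathbf x}\sim L$. Also $T_{\mathbf x}\le u^\alpha(\log u)^4$ for large $u$, because $2\alpha<4$.

Suppose that $e^{L/4}\le\gamma\le T_{\mathbf x}$, that $\Phi_{\mathbf x}[\gamma]\ne0$, and that $|U[\gamma]|\le3$. The real part of the sum in \eqref{point1} is $-P[\gamma]+O(1)$. So Lemma \ref{lem-point} gives
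$$|\zeta'(\rho)|\ll Le^{-S(\mathbf x)},\qquad|\zeta(1-\rho/k)|\gg1.$$
By \eqref{rw}, $r_\gamma\gg T_{\mathbf x}^{-1/\alpha}e^{S(\mathbf x)}/L=1/(cu)$. Thus $r_\gamma\ge1/u$ if $c$ is small enough.

Let $n$ be the number of zeros counted in the theorem. Each zero satisfies $\sum_{\mathbf x\in\mathcal X}\Phi_{\mathbf x}[\gamma]\le1$. Hence, by Lemma \ref{lem-box} and \eqref{goodx},
$$n+N(e^{L/4})\ge\sum_{\mathbf x\in\mathcal X}\sum_{\substack{\gamma\le T_{\mathbf x}\\|U[\gamma]|\le3}}\Phi_{\mathbf x}[\gamma]\gg L\sum_{\mathbf x\in\mathcal X}T_{\mathbf x}\,q(\mathbf x)\gg u^\alpha L^{1-\alpha+\alpha^2/4}=u^\alpha L^\kappa.$$
Since $e^{L/4}=u^{\alpha/4}$, this proves the theorem. \qed

\section{Applications of LI}

Assume LI and \eqref{J1}. Then $\sum r_\gamma^2<\infty$, and by Theorem 3 and Corollary 3.1 of \cite{Me}, $\nu_k$ is the law of
$$Z=\sum_\gamma r_\gamma\cos\theta_\gamma,$$
where the $\theta_\gamma$ are independent and uniform on $[0,2\pi]$. We shall use the following computation three times. If $a,\theta>0$ are fixed and $u\to\infty$, then
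\begin{equation}\label{uV}
V=a\,u^{\alpha-1}(\log u)^\theta\quad\Longrightarrow\quad uV\sim a^{1-\beta}\frac{V^\beta}{((\beta-1)\log V)^{\theta(\beta-1)}}.
\end{equation}

\subsection{Proof of Theorem \ref{thm-tail}: the lower bound}

Suppose that $R(u)\ge2uV+1$, and choose $n=\lceil2uV\rceil$ zeros with $r_\gamma\ge1/u$. With probability $3^{-n}$ all of them have $\cos\theta_\gamma\ge\frac12$, and then they contribute at least $V$ to $Z$. The rest of $Z$ is symmetric and independent of them. Therefore
\begin{equation}\label{force}
R(u)\ge2uV+1\quad\Longrightarrow\quad\Prob(Z\ge V)\ge\tfrac16\,9^{-uV}.
\end{equation}
Given large $V$, define $u$ by $V=au^{\alpha-1}(\log u)^\kappa$, with $a$ a small constant. Theorem \ref{thm-count} gives the hypothesis of \eqref{force}, and \eqref{lower} follows from \eqref{uV}.

\subsection{Proof of Theorem \ref{thm-tail}: the upper bound}

The additional hypotheses imply that $(|\zeta'(\rho)|^{-1})$ is regular. So \eqref{minsum} holds, by Lemma \ref{lem-reg}. Since $\E e^{t\cos\theta_\gamma}=I_0(t)\le\exp(\min(t,t^2))$ for $t\ge0$, we get
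$$\Prob(Z\ge V)\le e^{-uV}\E e^{uZ}\le\exp\big(-uV+O_\epsilon(u^\alpha(\log u)^{\kappa+\epsilon})\big).$$
Define $u$ by $V=au^{\alpha-1}(\log u)^{\kappa+\epsilon}$, with $a$ large. Then $\Prob(Z\ge V)\le e^{-uV/2}$. Together with \eqref{uV} and \eqref{lower}, this gives \eqref{tail}. \qed

\subsection{Proof of Theorem \ref{thm-equiv}}

Here \eqref{J1} is not assumed at the outset. Suppose that $\GH(l)$ holds for all $l=\frac k{k+1}$. As $J_{-1}(T)\le J_{-l}(T)^{1/l}$, letting $l\to1$ gives \eqref{J1}. Now \eqref{MS} follows from Meng's equivalence, and \eqref{tail} follows from Theorem \ref{thm-tail}.

Conversely, suppose that \eqref{MS} and \eqref{tail} hold for all $k$. Then \eqref{J1} holds. Fix $k$ and $\epsilon$, and let $V=u^{\alpha-1}(\log u)^{\kappa+\epsilon}$. By \eqref{tail} and \eqref{uV}, the conclusion of \eqref{force} is false for all large $u$. Hence $R(u)<2uV+1$. The $r_\gamma$ are bounded, so
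$$R(u)\ll u^\alpha(\log(u+2))^{\kappa+\epsilon}\qquad(u>0).$$
By \eqref{rw}, for $t\ge1/\log T$,
$$\#\{\gamma\le T:\ w_\gamma\ge t\}\le R(CT^{1/\alpha}/t)\ll Tt^{-\alpha}(\log T)^{\kappa+\epsilon}.$$
So each range $t\le w_\gamma<2t$ contributes $O(T(\log T)^{\kappa+\epsilon})$ to $W_\alpha(T)$, while the terms with $w_\gamma<1/\log T$ contribute $O(T)$. Since $w_\gamma\ll T$, there are $O(\log T)$ ranges, and $(w_\gamma)$ is tame at $\alpha$.

Apply this conclusion with $k+1$ in place of $k$, and use Lemma \ref{lem-reg}(i), first for $k+1$ and then for $k$. As $\alpha$ increases with $k$, we find that $(w_\gamma)$ is tame at some $s>\alpha$. Therefore the terms with $w_\gamma>(\log T)^B$ contribute $O(T)$ to $W_\alpha(T)$ when $B$ is large. Only $O(\log\log T)$ ranges remain, so $(w_\gamma)$ is regular. Lemma \ref{lem-reg}(i) now gives $\GH(\frac k{k+1})$. \qed

\section{The order of $M_k(x)$}

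The Diophantine hypotheses of Theorems \ref{thm-order} and \ref{thm-ELI} each imply RH and the simplicity of the zeros. Let $\phi(y)=e^{-y/2}M_k(e^{ky})$. For large $\Re z$ and $s=\frac12+z$,
\begin{equation}\label{laplace}
\mathcal F(z):=\int_0^\infty\phi(y)e^{-zy}\,dy=\frac{\zeta(s/k)}{s\zeta(s)}-\frac1{\zeta(k)(s-k)}.
\end{equation}
The right side is analytic for $\Re z>0$. Its residue $c_\gamma$ at $z=i\gamma$ satisfies $r_\gamma=2|c_\gamma|$. The next lemma applies equally to $\phi(y)=e^{-y/2}M(e^y)$, with $\mathcal F(z)=1/(s\zeta(s))$ and $r_\gamma=2/|\rho\zeta'(\rho)|$. It is a quantitative version of the positive kernel method of Ingham \cite{In} and of Anderson and Stark \cite{AS}.

\begin{lem}\label{lem-riesz}
Let $C$ be a sufficiently large constant. Let $g$ be positive, increasing and unbounded on $[0,\infty)$, with $g(y)\ll1+y$ and $g(y^2)\ll g(y)$. Suppose that for arbitrarily large $T$ there are a set $\mathcal S$ of $n\ge1$ ordinates in $(0,T]$ and numbers $0<\eta\le\delta\le\frac12$ and $Y$ with the following properties.
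\begin{enumerate}
\item[\textup{(a)}] The ordinates in $(0,2T+1]$ are at least $\delta$ apart.
\item[\textup{(b)}] $|\sum_{\gamma\le2T+1}\ell_\gamma\gamma|\ge\eta$ for all integers $|\ell_\gamma|\le2$ with $0<\sum|\ell_\gamma|\le n+1$.
\item[\textup{(c)}] $\log Y\ge C(n+\log\frac1\eta+\log T\log\frac1\delta)$ and $\sum_{\gamma\in\mathcal S}r_\gamma\gg g(Y)$.
\end{enumerate}
Then $\phi(y)=\Omega_\pm(g(y))$.
\end{lem}

\begin{proof}
We prove $\Omega_+$; the same argument applies to $-\phi$. Suppose that $\phi\le\epsilon g+O_\epsilon(1)$ for every $\epsilon>0$. Then $C_1(1+y)-\phi(y)\ge0$ for some $C_1$. By Landau's theorem on Laplace transforms of nonnegative functions, the integral in \eqref{laplace} converges absolutely for $\Re z>0$.

We first bound $\mathcal F$. For $-1\le\Re s\le2$ and $t=\Im s\ge2$, Theorem 9.6(B) of \cite{Ti} gives
$$\log|\zeta(s)|=\sum_{|\gamma-t|\le1}\log|s-\rho|+O(\log t),$$
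and the sum has $O(\log t)$ terms. Let $|\Re z|\le\frac14$ and $|\Im z|\le2T$, and let $d$ be the distance from $z$ to the nearest of the points $\pm i\gamma$. By (a), all the others are at distance at least $\delta/2$. Hence
$$|\mathcal F(z)|\le\frac{B}{\min(d,1)},\qquad\text{where }B=\exp\Big(O\big(\log T\log\tfrac1\delta\big)\Big).$$
For $\gamma\in\mathcal S$, the function $(z-i\gamma)\mathcal F(z)$ is thus bounded by $B$ on $|z-i\gamma|\le\delta/2$. Schwarz's lemma gives
\begin{equation}\label{nearpole}
Y^{-1}\mathcal F(Y^{-1}+i\gamma)=c_\gamma+O\big(B/(\delta Y)\big).
\end{equation}

Expand the Riesz product
$$\prod_{\gamma\in\mathcal S}\big(1+\cos(\gamma y+\arg c_\gamma)\big)=\sum_{\mathbf e\in\{0,\pm1\}^{\mathcal S}}a_{\mathbf e}e^{-i\omega_{\mathbf e}y},\qquad\omega_{\mathbf e}=\sum_{\gamma\in\mathcal S}e_\gamma\gamma,$$
in which $|a_{\mathbf e}|\le1$. Its convolution with Fej\'er's kernel is
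$$\Pi(y)=\sum_{\mathbf e}a_{\mathbf e}\max\Big(0,1-\frac{|\omega_{\mathbf e}|}{2T}\Big)e^{-i\omega_{\mathbf e}y},$$
so $0\le\Pi\le2^n$. By (b), $|\omega_{\mathbf e}|\ge\eta$ for $\mathbf e\ne0$. Moreover, if $|\omega_{\mathbf e}|\le2T$, then $\omega_{\mathbf e}$ is at distance at least $\eta$ from every $\pm\gamma$, unless $\mathbf e$ has exactly one nonzero entry. We integrate term by term, using \eqref{nearpole} and its conjugate for those exceptional $\mathbf e$. This gives
\begin{align*}
\frac1Y\int_0^\infty\Pi(y)e^{-y/Y}dy&=1+O\Big(\frac{3^n}{\eta Y}\Big),\\
\frac1Y\int_0^\infty\phi(y)\Pi(y)e^{-y/Y}dy&=\sum_{\gamma\in\mathcal S}|c_\gamma|\Big(1-\frac\gamma{2T}\Big)+O\Big(\frac{3^nB}{\eta Y}\Big).
\end{align*}
By (c), both error terms are $o(1)$ and the second expression is $\gg g(Y)$. On the other hand, we have $\phi\le\epsilon g(Y^2)+O_\epsilon(1)$ for $y\le Y^2$, and $\phi\Pi\le C_1(1+y)Y$ for $y>Y^2$. So the second expression is at most $2\epsilon g(Y^2)+O_\epsilon(1)$. For small $\epsilon$ and large $T$ this is a contradiction.
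\end{proof}

\subsection{Proof of \eqref{omega} and Theorem \ref{thm-ELI}}

For large $u$ let $T=u^\alpha(\log u)^4$. By Theorem \ref{thm-count} we can choose a set $\mathcal S$ of $n\asymp u^\alpha(\log u)^\kappa$ ordinates in $(0,T]$ with
\begin{equation}\label{gain}
\sum_{\gamma\in\mathcal S}r_\gamma\ge\frac nu\asymp n^{1/\beta}(\log n)^{\kappa/\alpha}.
\end{equation}
Here $n+1\le N(2T+1)\ll n(\log n)^5$. Under \eqref{QLI}, conditions (a) and (b) therefore hold with $\log\frac1\delta\ll\log n$ and $\log\frac1\eta\ll n\log\log n$. Take $\log Y$ to be a large constant multiple of $n\log\log n$. Then (c) holds with a function $g$ that equals $(\log y/\log_3y)^{1/\beta}(\log_2y)^{\kappa/\alpha}$ for large $y$. Putting $x=e^{ky}$ in Lemma \ref{lem-riesz} gives \eqref{omega}.

Under the hypothesis of Theorem \ref{thm-ELI}, we may take $\eta=\delta=\exp(-T^{1+\epsilon})$ and $\log Y=T^{1+2\epsilon}$ for large $T$. With the same $\mathcal S$, \eqref{gain} gives $\sum_{\mathcal S}r_\gamma\gg(\log Y)^{1/\beta-\epsilon}$, and the first assertion follows. For $M(x)$, let $\mathcal S$ consist of all ordinates in $(0,T]$. By \cite{HLZ}, $J_{-1/2}(T)\gg T(\log T)^{1/4}$. Partial summation gives
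$$\sum_{\gamma\le T}\frac1{|\rho\zeta'(\rho)|}\gg(\log T)^{5/4}\asymp(\log_2Y)^{5/4},$$
and Lemma \ref{lem-riesz} gives the second assertion. \qed

\subsection{Proof of \eqref{thin}}

Let $Y=\frac1k\log X$, $n=\log Y$, $L=\log n$, $V=n^{1/\beta}L^{\kappa/\alpha}$ and $u=n/V$. Then $u^\alpha(\log u)^\kappa\asymp n$. By Lemma \ref{lem-reg}, \eqref{J1} holds, and $(w_\gamma)$ is regular and tame at $2$. So \eqref{minsum} and \eqref{rw} give
\begin{equation}\label{three}
\sum_{r_\gamma\ge1/u}r_\gamma\le VL^{o(1)},\qquad\sum_{r_\gamma<1/u}r_\gamma^2\le\frac{V^2L^{o(1)}}n,\qquad\sum_{\gamma>T}r_\gamma^2\ll\frac{(\log T)^{O(1)}}{T^{1/k}}.
\end{equation}
Lemmas 4 and 5 of \cite{Me}, combined as in Section 3.3 of that paper, show that for $2\le T\le Y$,
\begin{equation}\label{L2}
\int_0^Y\Big|\phi(y)-2\Re\sum_{\gamma\le T}c_\gamma e^{i\gamma y}\Big|^2dy\ll YT^{-1/2k}.
\end{equation}

Let $c=1/(4A)$ and let $B$ be a large constant. Put $K_j=L^{2^jB}$ and $T_j=nK_j$ for $0\le j\le J$, where $J$ is the largest index with $K_J\le Y^c$. Then $J\ll L$ and $Y^{c/2}\le T_J\le Y$. With $T_{-1}=0$, define
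$$f_j(y)=\sum_{\substack{T_{j-1}<\gamma\le T_j\\r_\gamma<1/u}}c_\gamma e^{i\gamma y},\qquad V_j=2^{-j}VL^{\epsilon/2},$$
and let $s_j$ be the sum of $|c_\gamma|^2$ over the terms of $f_j$. By \eqref{three}, $ns_0/V_0^2\le L^{-\epsilon/2}$. For $j\ge1$ we use $V^2\ge n^{1-1/k}$ to get
$$\frac{ns_j}{V_j^2}\ll4^jK_{j-1}^{-1/k}(\log T_{j-1})^{O(1)}.$$
As $B$ is large and $K_j=K_{j-1}^2$, there is a constant $\epsilon'>0$ with $ns_j/V_j^2\le K_j^{-\epsilon'}$ for all $0\le j\le J$.

Fix $j$, and let $m=\lfloor cn/\log K_j\rfloor\ge1$ and $N=N(T_j)$. Then $2m\le N$ and $N/m\le K_j^2$. By \eqref{QLI}, the frequencies of $f_j^m$ that come from distinct multisets of zeros are separated by at least $K_j^{-4Am}\ge1/Y$. The mean value theorem for separated frequencies \cite{MV1} therefore gives
$$\int_0^Y|f_j(y)|^{2m}dy\ll Y\,m!\,s_j^m\le Y(ns_j)^m.$$
So the set of $y\le Y$ with $|f_j(y)|>V_j$ has measure $\ll YK_j^{-\epsilon'm}\le Y^{1-c\epsilon'/2}$.

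Remove these sets for all $j$, together with $[0,\sqrt Y]$ and the set on which the integrand of \eqref{L2}, with $T=T_J$, exceeds $1$. The total measure removed is $O(Y^{1-\delta})$ for some $\delta>0$. For the remaining $y\le Y$,
$$|\phi(y)|\le VL^{o(1)}+2\sum_jV_j+1\ll(\log y)^{1/\beta}(\log_2y)^{\kappa/\alpha+\epsilon/2}.$$
This gives \eqref{thin} and completes the proof of Theorem \ref{thm-order}. \qed

\section{Complex moments of $\zeta(1-\rho/k)/\zeta'(\rho)$}

We now prove Theorem \ref{thm-const}. The first step is to turn \eqref{RMT} into a local limit theorem for
$$n(T,v)=\#\{\gamma\le T:\ w_\gamma\ge e^v\}.$$
Write $\mathcal L=\log\log T$ and $\vartheta=1-\frac\alpha2$. Suppose that $g$ is continuous and integrable, and that $\hat g(\tau)=\int g(x)e^{-i\tau x}dx$ has compact support. For real $s\in(1,2)$,
\begin{equation}\label{inv}
\sum_{\gamma\le T}w_\gamma^s\,g(\log w_\gamma-v)=\frac1{2\pi}\int\hat g(\tau)e^{-i\tau v}W_{s+i\tau}(T)\,d\tau.
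\end{equation}
By \eqref{RMT}, on the support of $\hat g$ we have
$$W_{s+i\tau}(T)=\big(D(s+i\tau)+o(1)\big)T(\log T)^{(1-s/2)^2}e^{-i\tau(1-s/2)\mathcal L-\tau^2\mathcal L/4}.$$
So \eqref{inv} is $\ll_gT(\log T)^{(1-s/2)^2}\mathcal L^{-1/2}$, locally uniformly in $s$. For $s=\alpha$, by the continuity of $\hat g$ and $D$, it equals
$$\frac{D(\alpha)T(\log T)^\kappa}{\sqrt{\pi\mathcal L}}\Big(\hat g(0)e^{-(v+\vartheta\mathcal L)^2/\mathcal L}+o(1)\Big).$$
Both estimates are uniform in $v$.

For $a>0$, the function $e^{-ax}1_{x\ge0}$ has majorants and minorants $g$ of the above kind with integrals arbitrarily close to $1/a$ \cite{GV}. Taking $a=\alpha$, we obtain
\begin{equation}\label{llt}
n(T,v)=\frac{D(\alpha)Te^{-\alpha v}(\log T)^\kappa}{\alpha\sqrt{\pi\mathcal L}}\Big(e^{-(v+\vartheta\mathcal L)^2/\mathcal L}+o(1)\Big).
\end{equation}
Taking a fixed majorant for $a=1$, we obtain, uniformly for $s$ near $\alpha$,
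\begin{equation}\label{lub}
n(T,v)\ll Te^{-sv}(\log T)^{(1-s/2)^2}\mathcal L^{-1/2}.
\end{equation}

Next we estimate $R^*(u)=\#\{\gamma:\gamma\le(uw_\gamma)^\alpha\}$. From now on let $\mathcal L=\log\log u^\alpha$ and $H=u^\alpha(\alpha\log u)^\kappa$. Fix a small $\delta>0$ and large $K,B$, and put
$$v_j=j\delta-\vartheta\mathcal L,\qquad T_j=(ue^{v_j})^\alpha\qquad(j\in\mathbb Z).$$
By Lemma \ref{lem-reg}(ii) and \eqref{rw}, the intervals $(T_j,T_{j+1}]$ with $|j\delta|>B\mathcal L$ contribute $O(u^\alpha)=o(H)$ to $R^*(u)$. For the other intervals we have $\log\log T_j=\mathcal L+o(1/\mathcal L)$. The contribution of $(T_j,T_{j+1}]$ lies between the values of $n(T_{j+1},v)-n(T_j,v)$ at $v=v_{j+1}$ and $v=v_j$. If $|j\delta|\le K\sqrt{\mathcal L}$, then by \eqref{llt} this contribution is
$$D(\alpha)H\,\frac{\delta\,(1+O(\delta))}{\sqrt{\pi\mathcal L}}\Big(e^{-(j\delta)^2/\mathcal L}+o(1)\Big).$$
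If $K\sqrt{\mathcal L}<|j\delta|\le B\mathcal L$, we use \eqref{lub} with $s=\alpha+\mathcal L^{-1/2}\operatorname{sgn}j$. This bounds the contribution by $O(H\mathcal L^{-1/2}e^{-|j\delta|/\sqrt{\mathcal L}})$. Summing over $j$, we find that
$$\frac{R^*(u)}{H}=(1+O(\delta))\frac{D(\alpha)}{\sqrt\pi}\int_{-K}^Ke^{-t^2}dt+O(\delta^{-1}e^{-K})+o(1).$$
Let $u\to\infty$, then $K\to\infty$, and then $\delta\to0$. We get $R^*(u)\sim D(\alpha)H$, and so by \eqref{rw},
$$R(u)\sim\alpha^\kappa b^\alpha D(\alpha)\,u^\alpha(\log u)^\kappa.$$

Finally, let $f=\log I_0$. Since $0\le f'(t)\le\min(t,1)$ for $t\ge0$ and $1<\alpha<2$, dominated convergence gives
$$\log\E e^{uZ}=\sum_\gamma f(ur_\gamma)=\int_0^\infty f'(t)R(u/t)\,dt\sim\mathcal I\,R(u).$$
Put $a=\alpha^{1+\kappa}b^\alpha D(\alpha)\mathcal I$, and define $u$ by $V=au^{\alpha-1}(\log u)^\kappa$. As $Z$ is symmetric, for each real $t$ we have
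$$\frac1{uV}\log\E e^{tuZ}\longrightarrow\frac{|t|^\alpha}\alpha\qquad(V\to\infty).$$
The limit is finite and differentiable on $\mathbb R$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Z/V$ satisfies a large deviation principle with speed $uV$ and rate function $|x|^\beta/\beta$. In particular $-\log\Prob(Z\ge V)\sim uV/\beta$. Theorem \ref{thm-const} now follows from \eqref{uV} and the identity $\alpha(\beta-1)=\beta$. \qed

\end{document}
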